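\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\ex{{\mathrm{ex}}}
\newcommand\gup{\overline\gamma}
\newcommand\glo{\underline\gamma}

\title{The growth of the exponent in the extremal functions of edge-ordered forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kucheriya and Tardos proved that edge-ordered forests of order chromatic number 2 have extremal functions $n2^{O(\sqrt{\log n})}$. Janzer, Janzer, Methuku and Tardos showed that the constant in the exponent can be arbitrarily large. We determine the order of growth of this constant. One side of such a forest consists of close vertices. If there are at most $k$ of them and $k\ge4$, then the largest possible extremal function is $n2^{\Theta(\sqrt{k\log n})}$, with absolute implied constants. For large $k$ our upper and lower bounds on the exponent differ by a factor below $1.21$. For $k\le3$ we prove the bound $O(n\log^5n)$, which covers all five-edge paths of order chromatic number 2.
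\end{abstract}

\section{Introduction}

The basic question of Tur\'an-type extremal graph theory is how dense a graph can be without containing a given subgraph. Gerbner, Methuku, Nagy, P\'alv\"olgyi, Tardos and Vizer \cite{GMNPTV} developed a version of this theory in which the edges are ordered. We begin with their definitions.

\begin{definition}
An \emph{edge-ordered graph} is a finite simple graph whose edges are linearly ordered. A \emph{copy} of $H$ in $G$ is given by an injective map of the vertices that takes edges to edges and preserves their order. If there is no copy, then $G$ \emph{avoids} $H$. The \emph{extremal function} $\ex_<(n,H)$ is the largest number of edges in an $n$-vertex edge-ordered graph avoiding $H$. A vertex is \emph{close} if its edges form an interval in the order.
\end{definition}

By \cite{GMNPTV}, an edge-ordered forest has \emph{order chromatic number 2} exactly if it has a proper 2-coloring in which one class consists of close vertices. The reader may take this as the definition. We consider such forests together with such a coloring, and we call the vertices of that class \emph{left} and the others \emph{right}. Isolated vertices have no effect for large $n$, so we assume there are none. The left vertices can then be listed as $w_1,\dots,w_k$ in the order of their edges. Logarithms are binary, and constants in $O(\cdot)$ may depend on the forbidden forest.

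Kucheriya and Tardos \cite{KT} proved that these forests satisfy $\ex_<(n,H)=n2^{O(\sqrt{\log n})}$, while every other extremal function is $\Omega(n^c)$ for some $c>1$. They conjectured that their bound can be improved to $n\log^{O(1)}n$. Janzer, Janzer, Methuku and Tardos \cite{JJMT} disproved this: for each $C$ they found a tree of order chromatic number 2 with extremal function $\Omega(n2^{C\sqrt{\log n}})$. So the remaining question is how the exponent depends on the forest. Put
$$\gup(H)=\limsup_{n\to\infty}\frac{\log(\ex_<(n,H)/n)}{\sqrt{\log n}},$$
and let $\glo(H)$ be the corresponding lower limit. Let $\gamma_k$ be the supremum of $\gup(H)$ over the forests with at most $k$ left vertices. The proof in \cite{KT} gives $\gamma_k\le\sqrt{4.5(k-1)\log(4k-4)}$ for $k\ge2$, and \cite{JJMT} gives $\gamma_k\to\infty$. We show that $\gamma_k$ has order $\sqrt k$. Our first result removes the logarithm from the upper bound.

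\begin{theorem}\label{upper}
If $H$ is an edge-ordered forest of order chromatic number 2 with $k\ge3$ left vertices, then
$$\ex_<(n,H)=O\left(n(\log n)^{k/2}\,2^{\sqrt{(2k-4)\log n}}\right).$$
\end{theorem}

For odd $k\ge5$ let $T_k$ be the tree with left vertices $w_1,\dots,w_k$, right vertices $x,y,z$ and edges
$$yw_1<zw_1<xw_2<yw_3<zw_4<\cdots<yw_{k-2}<zw_{k-1}<xw_k<yw_k,$$
where $w_3,\dots,w_{k-1}$ are joined alternately to $y$ and $z$. These trees give a lower bound of the same order, and we can find their exponents asymptotically. We write $\varphi=(1+\sqrt5)/2$.

\begin{theorem}\label{lower}
We have $\glo(T_k)\ge\sqrt{k-3}$ for every odd $k\ge5$. As $k\to\infty$, both $\glo(T_k)$ and $\gup(T_k)$ are $(1+o(1))\sqrt{2k\log\varphi}$.
\end{theorem}

We also show that the polylogarithmic bound conjectured in \cite{KT} does hold for a large class of forests.

\begin{definition}
A set of consecutive left vertices is \emph{separable} if it is a single vertex, or if it can be cut into two separable sets of consecutive left vertices so that at most one right vertex has neighbors in both. A forest is \emph{separable} if the set of all its left vertices is separable.
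\end{definition}

\begin{theorem}\label{polylog}
A separable forest $H$ with $k$ left vertices satisfies $\ex_<(n,H)=O(n\log^{2k-1}n)$. Among the forests of order chromatic number 2, those with at most three left vertices and the trees of diameter at most five are separable.
\end{theorem}

In particular, every five-edge path of order chromatic number 2 has extremal function $O(n\log^5n)$. This includes the four paths $P_6^{14523}$, $P_6^{15423}$, $P_6^{31254}$ and $P_6^{14532}$ left open in \cite{KT}. (The upper index lists the ranks of the edges along the path. See \cite{KT2} for other five-edge paths.) The limits three and five in Theorem~\ref{polylog} cannot be raised, as we will see in the proof of the following summary.

\begin{corollary}\label{summary}
We have $\gamma_k=0$ for $k\le3$, and $\max(1,\sqrt{k-4})\le\gamma_k\le\sqrt{2k-4}$ for $k\ge4$. For large $k$ we have $1.178\sqrt k\le\gamma_k\le1.415\sqrt k$.
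\end{corollary}

The parallel problem for 0-1 matrices supplies several of our ideas. Pach and Tardos \cite{PT} conjectured an $n\log^{O(1)}n$ bound for acyclic patterns and proved it in many cases by repeated halving, a method we also use for Theorem~\ref{polylog}. Separability is the analogue of the degeneracy condition under which Kor\'andi, Tardos, Tomon and Weidert \cite{KTTW} proved an $n^{1+o(1)}$ bound for matrices. Pettie and Tardos \cite{PeT} refuted the conjecture of \cite{PT}. Their construction underlies \cite{JJMT} and is the starting point of ours. Recently Gishboliner and Li \cite{GL} proved that all acyclic patterns have almost linear extremal functions. Like them, we follow the neighborhood of a vertex through nested partitions into intervals. Upper bounds for matrices are not known to transfer to edge-ordered graphs.

Section~\ref{sstep} contains the refinement step and the proof of Theorem~\ref{upper}. We describe our construction in Section~\ref{sconstr} and complete the proof of Theorem~\ref{lower} in Section~\ref{slower}. Theorem~\ref{polylog} and Corollary~\ref{summary} are proved in Section~\ref{spolylog}. Open problems are collected in Section~\ref{sconcl}.

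\section{The refinement step}\label{sstep}

We use the following embedding result.

\begin{lemma}[{\cite[Corollary~2.2]{KT}}]\label{grid}
Let $H$ be an edge-ordered forest of order chromatic number 2 with $\ell$ vertices, $k\ge2$ of them left. Let $G$ be an $n$-vertex edge-ordered graph avoiding $H$, and let $I_1,\dots,I_k$ be disjoint intervals of its edge-order. If $d_j(v)$ is the number of edges of $I_j$ at $v$, then $\sum_v\min_jd_j(v)\le2\ell^2n$.
\end{lemma}

In \cite{KT} the intervals are nonempty and cover all edges. Our form follows by deleting the uncovered edges, and it is trivial if an interval is empty.

Fix $H$ with $k\ge3$ left vertices. Let $G$ avoid $H$ and have $n$ vertices and at most $2^L$ edges. Label the edges in increasing order by integers from $[0,2^L)$. We say that an edge is in an interval if its label is, and that a vertex \emph{meets} an interval if it has an edge in it. The intervals $[i2^{L-j},(i+1)2^{L-j})$ with $0\le i<2^j$ are the \emph{dyadic intervals of level $j$}. They form a binary tree, in which the children of an interval are its \emph{lower} and \emph{upper} halves.

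Fix $1\le R\le L$ and call the intervals of level $R$ \emph{cells}. To obtain the \emph{tree of a vertex} $v$, take the dyadic intervals of level at most $R$ that $v$ meets and suppress those with only one such child. The leaves of this tree are the cells that $v$ meets.

A \emph{chain} is a pair $(J,\Lambda)$, where $J$ is a cell and $\Lambda\subseteq\{1,\dots,R\}$ has at most $k-1$ elements. Its \emph{members} are $J$ and, for each $j\in\Lambda$, the sibling of the level $j$ interval containing $J$. These are $|\Lambda|+1$ disjoint intervals. There are $O(2^RR^{k-1})$ chains. A vertex \emph{fills} a chain if it meets all its members. Note that any set of at most $k-1$ steps on the path to a leaf $J$ in the tree of $v$ gives a chain filled by $v$. Its members are $J$ and the halves not taken at these steps.

\begin{lemma}\label{step}
One can delete $O(2^RR^{k-1}n)$ edges from $G$ so that the tree of every vertex has depth at most $k-2$. Every vertex then meets at most $2^{k-2}$ cells.
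\end{lemma}

\begin{proof}
For each chain with $k$ members and each vertex $v$, choose a member containing the fewest edges of $G$ at $v$, and delete these edges. By Lemma~\ref{grid} this costs at most $2\ell^2n$ edges per chain. Afterwards no vertex fills a chain with $k$ members, so no tree contains a path of $k-1$ steps from its root.
\end{proof}

We state the resulting recursion in a form that we can use again in Section~\ref{slower}.

\begin{lemma}\label{recursion}
Let $\kappa$ and $p$ be positive integers. Suppose that for all $G$, $L$ and $R$ as above one can delete $O(2^RR^pn)$ edges from $G$ so that every vertex meets at most $2^\kappa$ cells. Then
$$\ex_<(n,H)=O\left(n(\log n)^{(p+1)/2}\,2^{\sqrt{2\kappa\log n}}\right).$$
\end{lemma}

\begin{proof}
Let $D(L)$ be the largest ratio of edges to vertices in a graph that avoids $H$ and has at most $2^L$ edges. After the deletion, a cell met by $n'$ vertices contains at most $D(L-R)n'$ edges. The numbers $n'$ add up to at most $2^\kappa n$, so
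$$D(L)\le2^\kappa D(L-R)+O(2^RR^p).$$
Put $L_t=\kappa t(t+1)/2$ and apply this with $L=L_t$ and $R=\kappa t$. We get
$$2^{-\kappa t}D(L_t)\le2^{-\kappa(t-1)}D(L_{t-1})+O(t^p),$$
and hence $D(L_t)=O(t^{p+1}2^{\kappa t})$. For a graph with $m\ge2$ edges take $t=\lceil\sqrt{2(\log m)/\kappa}\,\rceil$. Then $L_t\ge\log m$, so
$$m/n=O\left((\log m)^{(p+1)/2}\,2^{\sqrt{2\kappa\log m}}\right).$$
As $m\le n^2$, this first gives $\log m\le\log n+O(\sqrt{\log n})$. Therefore $\sqrt{\log m}\le\sqrt{\log n}+O(1)$, and substituting this back proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
By Lemma~\ref{step} we can apply Lemma~\ref{recursion} with $\kappa=k-2$ and $p=k-1$.
\end{proof}

\section{The construction}\label{sconstr}

This section proves the following lower bound.

\begin{lemma}\label{constr}
Let $0\le g<h$ be integers and let $A\subseteq\{0,1\}^B$ have at least two elements. Assume that any $h-1$ or fewer consecutive letters of a word in $A$ include at most $g$ zeros. If $k\ge h+g+4$ is odd, then
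$$\glo(T_k)\ge\sqrt{\frac{2h\log|A|}{B+h+1}}.$$
\end{lemma}

In the matrices of \cite{PeT} the 1-entries of a row form a translate of a cube whose side length is a parameter of the row. Our vertices carry polynomials instead, and the edge-order is read from their values. As with Reed--Solomon codes, we use that a difference of two polynomials has few roots. This limits how often the edges of two vertices can alternate.

Fix $h$, $g$, $B$ and $A$. In this section constants may depend on them. We build a graph $G_q$ for each large integer $q$.

Number the binary words $\nu$ of length at most $B$, the empty word included, by distinct positive integers $t(\nu)$. Use the in-order of the binary tree: words extending $\nu0$ get numbers below $t(\nu)$, and words extending $\nu1$ get numbers above it. (A word extends itself.) The words extending a given word then occupy an interval of the numbering. For $a\in\{0,1\}^B$ let $a^j$ be the prefix of length $j$, and define
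$$Z_a(\tau)=\prod_{l=0}^B(\tau-t(a^l)),\qquad\psi_{a,j}(\tau)=\pm\prod_{l=0}^{j-1}(\tau-t(a^l))\quad(0\le j\le B).$$
The sign is chosen to make $\psi_{a,j}(t(a^j))$ positive, so $\psi_{a,j}$ depends only on $a^j$.

For $1\le i\le q$ let $M_i=\lceil|A|^{(q-i+1)/h}\rceil$. Fix an injection from $A^{q-i+1}$ to the polynomials of degree less than $h$ with coefficients in $\{0,\dots,M_i-1\}$. For $\beta=(\beta_1,\dots,\beta_q)\in A^q$ let $s_{i,\beta}$ be the image of $(\beta_i,\dots,\beta_q)$. Note that the integer $s_{i,\beta}(M_i)$ lies in $[0,M_i^h)$ and determines $s_{i,\beta}$. Put $K=q^2$.

\medskip\noindent\textbf{Edges.} An edge of $G_q$ consists of two sequences $\alpha,\beta\in A^q$ and of integer \emph{digits}
$$|U_{i,j}|\le K,\qquad|X_{i,j}|\le K^{B+1-j}M_i,\qquad|Y_i|\le KM_i^h\qquad(1\le i\le q,\ 0\le j\le B).$$
All such choices are edges. Write $\alpha_{i,j}$ and $\beta_{i,j}$ for the $j$-th letters of $\alpha_i$ and $\beta_i$. The \emph{key} of the edge is the concatenation of $q$ \emph{segments}, the $i$-th of which is
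$$U_{i,0},X_{i,0},\quad\alpha_{i,1},\beta_{i,1},U_{i,1},X_{i,1},\quad\dots,\quad\alpha_{i,B},\beta_{i,B},U_{i,B},X_{i,B},\quad Y_i.$$
We order the edges lexicographically by their keys. Two edges \emph{agree through} a position if their keys are equal up to and including it. In that case every edge between them also agrees with them through this position.

\medskip\noindent\textbf{Vertices.} Each edge has a $P$-end and a $Q$-end, and these two kinds of vertices are distinct. The $P$-end is the list consisting of $\beta$, called its \emph{color}, and, for all $i$ and $j$, of
$$U_{i,j}-t(\alpha_i^j)\,t(\beta_i),\qquad Y_i-t(\alpha_i)\,s_{i,\beta}(M_i),\qquad f_i.$$
Here $f_i$ is the unique polynomial with
$$\deg\left(f_i-\tau^{B+1}s_{i,\beta}\right)\le B\qquad\text{and}\qquad f_i\equiv\sum_{j=0}^BX_{i,j}\psi_{\alpha_i,j}\pmod{Z_{\alpha_i}}.$$
The $Q$-end is defined in the same way with $\alpha$ and $\beta$ exchanged. We write $f_{i,u}$ for the polynomial $f_i$ of a vertex $u$. For an edge with $P$-end $u$ we have
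\begin{equation}\label{newton}
f_{i,u}(t(\alpha_i^j))=\sum_{l=0}^jX_{i,l}\,\psi_{\alpha_i,l}(t(\alpha_i^j)),
\end{equation}
and the coefficient of $X_{i,j}$ on the right is positive.

Fix a $P$-vertex. For the edges at this vertex, $U_{i,j}$ is determined by $\alpha_i^j$, so is $X_{i,j}$ by (\ref{newton}), and $Y_i$ is determined by $\alpha_i$. Together with the symmetric statement for $Q$-vertices, this gives:
\begin{description}
\item[$(*)$] The keys of two edges at the same $P$-vertex first differ in a letter of $\alpha$. The keys of two edges at the same $Q$-vertex first differ in a letter of $\beta$.
\end{description}
The two ends of an edge determine $\alpha$ and $\beta$, so $G_q$ is a simple bipartite graph.

\begin{lemma}\label{pair}
Let $u\ne v$ be $P$-vertices with a common neighbor $w$. Let $\beta,\beta'$ be their colors, and assume that these agree in their first $i-1$ words. Let $a$ be the $i$-th word in the color of $w$. Let $e$ and $e'$ be edges at $u$ and $v$, respectively.
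\begin{description}
\item[(a)] If $e$ and $e'$ agree through $U_{i,j}$ and their common word $\alpha_i^j$ is not a prefix of $a$, then $\beta_i=\beta_i'$.
\item[(b)] If $\beta_i=\beta'_i$, then $f_{i,v}-f_{i,u}=Z_ap$ for a nonzero polynomial $p$ of degree less than $h$. Moreover, if $e$ and $e'$ have the same $\alpha_i^j$, then they have the same $U_{i,j}$.
\item[(c)] If $e$ and $e'$ agree through $Y_i$, then their common word $\alpha_i$ is $a$.
\end{description}
\end{lemma}

\begin{proof}
The edges $uw$ and $vw$ both have $\alpha_i=a$. By $(*)$ we have $\beta\ne\beta'$, and therefore $s_{i,\beta}\ne s_{i,\beta'}$.

In (a) the colors agree through the $j$-th letter of their $i$-th word. So $uw$ and $vw$ agree through $U_{i,j}$ by $(*)$. With $\nu=\alpha_i^j(e)$ we have
$$U_{i,j}(e)-U_{i,j}(uw)=(t(\nu)-t(a^j))\,t(\beta_i),\qquad U_{i,j}(e')-U_{i,j}(vw)=(t(\nu)-t(a^j))\,t(\beta'_i).$$
The left sides are equal and $t(\nu)\ne t(a^j)$, so $\beta_i=\beta_i'$.

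In (b) the edges $uw$ and $vw$ agree through $Y_i$ by $(*)$. The same two identities now give the statement about $U_{i,j}$. Also $f_{i,u}\equiv f_{i,v}\pmod{Z_a}$. These polynomials have degree at most $B+h$, and they are distinct because $s_{i,\beta}\ne s_{i,\beta'}$. As $Z_a$ has degree $B+1$, this proves (b).

In (c) we have $\beta_i=\beta_i'$, so $uw$ and $vw$ again agree through $Y_i$. Computing as in (a), we get $(t(\alpha_i)-t(a))\,s_{i,\beta}(M_i)=(t(\alpha_i)-t(a))\,s_{i,\beta'}(M_i)$. Hence $\alpha_i=a$.
\end{proof}

We also need a standard fact. A nonzero real polynomial $F$ of degree at most $d$ cannot satisfy $(-1)^lF(\tau_l)\ge0$ at $d+2$ points $\tau_1<\dots<\tau_{d+2}$. Indeed, Lagrange interpolation gives $\sum_lF(\tau_l)/\prod_{m\ne l}(\tau_l-\tau_m)=0$. No two terms would have opposite signs, so all would vanish and $F$ would have $d+2$ roots.

\begin{lemma}\label{avoid}
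If $k\ge h+g+4$ is odd, then $G_q$ avoids $T_k$.
\end{lemma}

\begin{proof}
Suppose there is a copy, and name its vertices as in $T_k$. As $T_k$ is connected, $x$, $y$ and $z$ are of the same kind. We assume that they are $P$-vertices. The other case is identical, since we never use that $\alpha_{i,j}$ comes before $\beta_{i,j}$ in the key.

Put $N=k-2$ and $e_0=yw_1$, and let $e_1<\dots<e_N$ be the edges $yw_3,zw_4,\dots,zw_{k-1},yw_k$. So $e_l$ is at $y$ for odd $l$ and at $z$ for even $l\ge2$. By $(*)$ the keys of $e_0$ and $e_N$ first differ in a letter $\alpha_{i,j}$. This fixes $i$ and $j$ for the rest of the proof. All edges of the copy lie between $e_0$ and $e_N$, so they agree before this position. In particular, the colors of $x$, $y$ and $z$ agree in their first $i-1$ words. Let $a=\alpha_i(e_0)$, $a_*=\alpha_i(e_N)$ and $\rho=a^{j-1}$. Then $a$ extends $\rho0$ and $a_*$ extends $\rho1$.

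We first use $x$ to show that $e_0$ and $e_1$ first differ in a letter $\alpha_{i,j'}$ with $j\le j'\le j+h-1$. This is clear if they differ in $\alpha_{i,j}$. Otherwise they agree through $X_{i,j}$ by $(*)$. The edge $xw_2$ lies between them, so it agrees with $e_0$ at least as long as $e_1$ does. Apply Lemma~\ref{pair} to $y$ and $x$, their common neighbor $w_k$, and the edges $e_0$ and $xw_2$. By (a) the colors of $x$ and $y$ have the same $i$-th word. By (c) the edges $e_0$ and $xw_2$ do not agree through $Y_i$. Hence $e_0$ and $e_1$ first differ in segment $i$, in some letter $\alpha_{i,j'}$. By (\ref{newton}), the polynomial $f_{i,x}-f_{i,y}$ vanishes at $t(a^l)$ for $j\le l<j'$. None of these points is a root of $Z_{a_*}$, so (b) gives $j'-j\le h-1$, as claimed.

Let $\sigma=a^{j'-1}$. Then $a$ extends $\sigma0$ and $\alpha_i(e_1)$ extends $\sigma1$. Let $S$ be the set of prefixes $a^l$ with $j-1\le l<j'-1$ that are followed by $0$ in $a$. Our assumption on $A$ gives $|S|\le g$. For odd $l$ we have $e_1\le e_l\le e_N$, so $e_l$ first differs from $e_0$ in one of the letters $\alpha_{i,j},\dots,\alpha_{i,j'}$. Thus $\alpha_i(e_l)$ extends $\nu1$ for some $\nu\in S\cup\{\sigma\}$, and this word $\nu1$ is not a prefix of $a$.

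From now on we apply Lemma~\ref{pair} to $y$ and $z$ and their common neighbor $w_1$. We distinguish two cases.

First assume that the colors of $y$ and $z$ have different $i$-th words. Suppose that two of the edges $e_1,e_3,\dots,e_N$ have the same $\nu$. By $(*)$ they agree through $U_{i,|\nu|+1}$, and so does an edge at $z$ between them. This contradicts (a). Hence $(N+1)/2\le g+1$, and $k=N+2\le2g+3\le h+g+2$, a contradiction.

Now assume that these words are equal. By (b) we have $F:=f_{i,y}-f_{i,z}=Z_ap$, where $p\ne0$ has degree less than $h$. Let $1\le l<N$. One of $e_l$ and $e_{l+1}$ is at $y$ and has $\alpha_i\ne a$, so by (c) their keys first differ in segment $i$. Let $\nu_l$ be the word formed by the letters of $\alpha_i$ that precede this first difference. It extends $\rho$. The first difference is not in a letter of $\beta$, and by (b) it is not in a digit $U$. If it is in a letter of $\alpha$ or in $Y_i$, then $F(t(\nu_l))=0$ by (\ref{newton}). Otherwise it is in $X_{i,|\nu_l|}$, where $e_{l+1}$ has the larger digit. Then (\ref{newton}) shows that $F(t(\nu_l))$ is negative for odd $l$ and positive for even $l$. In all cases
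\begin{equation}\label{alternate}
(-1)^lF(t(\nu_l))\ge0.
\end{equation}

We claim that
\begin{equation}\label{increasing}
t(\sigma)<t(\nu_1)<t(\nu_2)<\dots<t(\nu_{N-1}).
\end{equation}
The edges $e_l$ and $e_{l+2}$ share a $P$-vertex, and $e_{l+1}$ lies between them. So they first differ in a letter of $\alpha_i$, say the one following the word $\nu$. If $e_{l+1}$ has $0$ in this position, then $\nu_{l+1}=\nu$ and $\nu_l$ extends $\nu0$. If it has $1$, then $\nu_l=\nu$ and $\nu_{l+1}$ extends $\nu1$. Either way $t(\nu_l)<t(\nu_{l+1})$.

For the first inequality in (\ref{increasing}), recall that $\nu_1$ is a prefix of $\alpha_i(e_1)$, which extends $\sigma1$. If $\nu_1$ extends $\sigma1$, we are done. Otherwise $\nu_1$ is a prefix of $\sigma$, so $F(t(\nu_1))=0$. The first difference of $e_1$ and $e_2$ is then the letter of $\alpha_i$ following $\nu_1$, and $e_1$ has $0$ there. Thus $\sigma$ extends $\nu_10$, and again $t(\sigma)<t(\nu_1)$.

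Suppose that a root $t(a^l)$ of $Z_a$ lies in the interval $[t(\nu_1),t(\nu_{N-1})]$. Then $a^l$ extends $\rho$ and $t(a^l)>t(\sigma)$. The prefixes of $a$ longer than $\sigma$ extend $\sigma0$, so they have numbers below $t(\sigma)$. Hence $a^l$ is shorter than $\sigma$ and is followed by $0$, that is, $a^l\in S$. So this interval contains at most $g$ roots of $Z_a$. The other linear factors of $Z_a$ have constant sign on it. Dividing $F$ by them, and changing the sign if necessary, we obtain a nonzero polynomial of degree at most $g+h-1$ that still satisfies (\ref{alternate}) at $N-1$ increasing points. Therefore $N-1\le g+h$, so $k\le h+g+3$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{constr}]
Let $W$ be the number of ways to choose all the digits. Then $G_q$ has $|A|^{2q}W$ edges, and
$$\log W=(B+h+1)\sum_{i=1}^q\log M_i+O(q\log q)=(1+o(1))\frac{(B+h+1)\log|A|}{2h}\,q^2.$$

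To count vertices, note that $f_i$ has integer coefficients, as $Z_{\alpha_i}$ is monic. The coefficients of $\tau^j$ with $j>B$ are determined by the color. For $j\le B$ the coefficient of $\tau^j$ is $\pm X_{i,j}+O(K^{B-j}M_i)$. The other entries of a vertex are $U_{i,j}+O(1)$ and $Y_i+O(M_i^h)$. So each of these $O(q)$ integers has at most $1+O(1/K)$ times as many possible values as the corresponding digit. Since $K=q^2$, the graph has at most $(2+o(1))|A|^qW$ vertices. For large $q$ this is less than $n_q=3|A|^qW$.

If $n_q\le n<n_{q+1}$, take $\lfloor n/n_q\rfloor$ disjoint copies of $G_q$ and add isolated vertices. By Lemma~\ref{avoid} and the connectivity of $T_k$ we get $\ex_<(n,T_k)\ge n|A|^q/6$. As $\log n=(1+o(1))\log W$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{lower}}\label{slower}

Apply Lemma~\ref{constr} with $h=(k-3)/2$, $g=h-1$ and $A=\{0,1\}^B$. Letting $B\to\infty$ gives $\glo(T_k)\ge\sqrt{k-3}$.

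For large $k$ it is better to use words with fewer zeros. Put $\theta=\varphi^{-2}$, so that $1-\theta=\varphi^{-1}$, and let $s=\lceil\sqrt k\,\rceil$. Let $B$ be a multiple of $s$. Let $A$ consist of all concatenations of $B/s$ words of length $s$, each with exactly $\lfloor\theta s\rfloor$ zeros. Any $h-1$ consecutive letters meet at most $h/s+2$ of these short words. So we may take
$$h=\left\lfloor\frac{k-2s-4}{1+\theta}\right\rfloor,\qquad g=\min\left(h-1,\lfloor\theta(h+2s)\rfloor\right),$$
and these satisfy $h+g+4\le k$. As $k\to\infty$, we have
$$\frac{\log|A|}B=\frac1s\log\binom s{\lfloor\theta s\rfloor}\longrightarrow\theta\log\frac1\theta+(1-\theta)\log\frac1{1-\theta}=(1+\theta)\log\varphi.$$
Letting $B\to\infty$ in Lemma~\ref{constr} for each $k$, we obtain $\glo(T_k)\ge(1-o(1))\sqrt{2k\log\varphi}$.

For the matching upper bound we return to the setting of Section~\ref{sstep}, with $H=T_k$ and $\ell=k+3$. The next lemma lets us apply Lemma~\ref{recursion} with $\kappa=\lceil\log(k^s\varphi^{k+s})\rceil=(1+o(1))k\log\varphi$. This gives $\gup(T_k)\le\sqrt{2\kappa}$ and finishes the proof of the theorem.

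\begin{lemma}
If $G$ avoids $T_k$, then one can delete $O(2^RR^{2k-2}n)$ edges so that every vertex meets at most $k^s\varphi^{k+s}$ cells, where $s=\lceil\sqrt k\,\rceil$.
\end{lemma}

\begin{proof}
First apply Lemma~\ref{step}. Call the set of edges at a vertex $w$ in a cell $J$ the \emph{piece} $(w,J)$. At most $2^{k-2}n$ pieces are nonempty. Repeatedly delete the edges of pieces with fewer than $\ell$ edges. This costs $O(n)$ edges and leaves a graph $G'$ in which every nonempty piece has at least $\ell$ edges.

Next, for each nonempty piece $(w,J)$ of $G'$, each chain of the form $(J,\Lambda)$ and each further chain $C$, list the edges $wv$ of the piece for which $v$ fills both chains in $G'$. Delete the $\ell$ smallest and the $\ell$ largest edges of every list, or all of them if there are fewer. This costs $O(2^RR^{2k-2}n)$ edges. Call the remaining graph $G''$.

For a binary tree $T$ let $d(T)$ be its depth, and let $\lambda(T)$ be the largest number of steps to a lower child on a path from its root. Let $T$ and $T'$ be the lower and upper subtrees of a node in the tree of a vertex $y$ in $G''$. We claim that
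\begin{equation}\label{golden}
\lambda(T)+d(T')<k-2.
\end{equation}
Suppose not. A longest path in $T'$ gives a chain $C_1$ with $d(T')+1\le k-2$ members. Steps to lower children on a suitable path in $T$ give a chain $C_0=(J_0,\Lambda_0)$ with $k-d(T')-1\ge2$ members, the first of which is $J_0$. In $G''$ the vertex $y$ fills both chains. List their members in increasing order as $I_1,\dots,I_k$. Then $I_1=J_0$, and $I_2$ belongs to $C_0$.

Choose edges $yw_1$ in $I_1$ and $yw_k$ in $I_k$, both from $G''$. As $yw_1$ survived, there are $\ell$ larger edges $zw_1$ in $I_1$ such that $z$ fills $C_0$ and $C_1$ in $G'$. Let $J'\subseteq I_k$ be the cell of $yw_k$. This edge survived in the list defined by $(J',\emptyset)$ and $C_0$. So there are $\ell$ smaller edges $xw_k$ in $J'$ such that $x$ fills $C_0$ in $G'$. Choose $z$ and $x$ so that the five vertices named so far are distinct. For $2\le j<k$, the vertex among $x,y,z$ that is adjacent to $w_j$ in $T_k$ meets $I_j$ in $G'$, so it has at least $\ell$ edges there. We can therefore choose distinct new vertices $w_2,\dots,w_{k-1}$ that complete a copy of $T_k$. This contradiction proves (\ref{golden}).

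It remains to count the leaves of the tree $\mathcal T_0$ of a vertex in $G''$. A binary tree of depth at most $k-2$ with at least two leaves has a node whose two subtrees each contain at least a $1/k$ fraction of the leaves. Indeed, walk from the root always into the subtree with more leaves, and take the node where the largest subtree is left behind. Starting from $\mathcal T_0$, let $\mathcal T_{i+1}$ and $\mathcal T'_{i+1}$ be the lower and upper subtrees of such a node in $\mathcal T_i$.

If some $\mathcal T_i$ with $i<s$ is a single leaf, then $\mathcal T_0$ has at most $k^s$ leaves. Otherwise $k\ge\lambda(\mathcal T_0)\ge\dots\ge\lambda(\mathcal T_s)\ge0$, so $\lambda(\mathcal T_i)\le\lambda(\mathcal T_{i+1})+s$ for some $i<s$. By (\ref{golden}),
$$\lambda(\mathcal T'_{i+1})+d(\mathcal T'_{i+1})\le\lambda(\mathcal T_i)+d(\mathcal T'_{i+1})\le k+s.$$
Walk from the root of $\mathcal T'_{i+1}$, taking the lower child with probability $\varphi^{-2}$ and the upper child with probability $\varphi^{-1}$. Each leaf is reached with probability at least $\varphi^{-(k+s)}$. So $\mathcal T'_{i+1}$ has at most $\varphi^{k+s}$ leaves, and $\mathcal T_0$ has at most $k^s\varphi^{k+s}$.
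\end{proof}

\section{Proof of Theorem~\ref{polylog}}\label{spolylog}

Let $H$ be separable, and fix a recursive sequence of cuts showing this. If no right vertex has neighbors on both sides of some cut, add a new right vertex joined to the two left vertices next to this cut. Place the new edges between the edges of these two left vertices. This affects no other cut. We may therefore assume that each cut splits a tree into two trees with exactly one common vertex, which is a right vertex. Let $\ell$ be the number of vertices of $H$.

We first consider special host graphs. Fix integers $L\ge1$, $0\le j\le L$ and $\Delta\ge2$, and call the dyadic intervals of level $j$ in $[0,2^L)$ \emph{slots}. A \emph{host} is a bipartite graph $\Gamma$, with sides called left and right and with distinct integer edge labels in $[0,2^L)$, in which every right vertex has fewer than $\Delta$ edges in each slot. Let $e(\Gamma)$ be its number of edges and $v(\Gamma)$ its number of non-isolated right vertices. Let $u(\Gamma)$ be the number of pairs of a left vertex and a slot that it meets. Copies in a host must take left vertices to left vertices and right vertices to right vertices.

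To keep the vertices of a copy distinct, we prove a slightly stronger statement than we need. Fix a right vertex $r$ of $H$, and assign a set $F(x)$ of at most $s$ vertices to every right vertex $x$ of $\Gamma$. A copy of $(H,r)$ is \emph{$F$-admissible} if no vertex other than $r$ is mapped into $F(x)$, where $x$ is the image of $r$.

\begin{lemma}\label{host}
There are numbers $a,b\ge1$ such that every host with no $F$-admissible copy of $(H,r)$ satisfies $e(\Gamma)\le a\,u(\Gamma)+b\,v(\Gamma)$. Here $a=O(L^{k-1})$ depends only on $H$, $s$ and $L$, and $b=O(L^{k-1}+\Delta L^{k-2})$. The implied constants depend only on $H$ and $s$.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=1$, then $H$ is a star. For each right vertex $x$ delete the at most $s$ edges between $x$ and $F(x)$. Suppose that a left vertex $w$ still has more than $2(\ell+s)$ edges. Take an edge $wx$ with at least $\ell+s$ of them on each side, and map $r$ to $x$. The other leaves can be chosen outside $F(x)$. So $a=2(\ell+s)$ and $b=s+1$ suffice.

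For $k>1$ the first cut gives $H=H_1\cup H_2$ with one common vertex $y$. By symmetry we assume that $r$ is in $H_1$ and that the edges of $H_1$ precede those of $H_2$. Let $a'$ and $b'$ be valid both for $(H_1,r)$ with parameter $s$ and for $(H_2,y)$ with parameter $s+\ell$.

For a dyadic interval $I$ of level at most $j$, let $\Gamma[I]$ consist of the edges in $I$. A right vertex $x$ is \emph{1-good for $I$} if $\Gamma[I]$ has an $F$-admissible copy of $(H_1,r)$ that maps $y$ to $x$. It is \emph{2-good for $I$} if for every set $S$ of at most $s+\ell$ vertices, $\Gamma[I]$ has a copy of $H_2$ that maps $y$ to $x$ and no other vertex into $S$.

For $i=1,2$ let $\Gamma_i[I]$ consist of the edges of $\Gamma[I]$ at those right vertices that have degree at least $2b'$ in $\Gamma[I]$ and are not $i$-good for $I$. The induction hypothesis applies to $\Gamma_1[I]$ with $F$. It also applies to $\Gamma_2[I]$, if we assign to each right vertex a set $S$ showing that it is not 2-good. Since $b'v(\Gamma_i[I])\le e(\Gamma_i[I])/2$, we get $e(\Gamma_i[I])\le2a'u(\Gamma[I])$. The numbers $u(\Gamma[I])$ add up to $u(\Gamma)$ on each level. So deleting all the graphs $\Gamma_i[I]$ removes at most $4a'(L+1)u(\Gamma)$ edges.

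Suppose that a right vertex $x$ keeps at least $2b'$ edges in each half of a dyadic interval of level less than $j$. Then $x$ is 1-good for the lower half and 2-good for the upper half. Take the copy of $H_1$ in the lower half, and let $S$ consist of its vertices and the set $F$ assigned to the image of $r$. The corresponding copy of $H_2$ in the upper half completes an $F$-admissible copy of $(H,r)$. This is impossible.

Now fix $x$ and walk from $[0,2^L)$ down to a slot, always entering a half in which $x$ keeps at least as many edges as in the other. Each step leaves behind fewer than $2b'$ of these edges, and the final slot contains fewer than $\Delta$. So we can take $a=4(L+1)a'$ and $b=2Lb'+\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{polylog}]
Let $G$ avoid $H$ and have $n$ vertices and $m\ge2$ edges. Put $L=\lceil\log m\rceil$ and label the edges as in Section~\ref{sstep}. Take $a$ from Lemma~\ref{host} with $s=0$ and any $r$, and put $\Delta=\lceil32aL\rceil=O(L^k)$. Then $b=O(L^{2k-2})$.

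For an edge $e$ let $j(e)$ be the smallest level at which some end of $e$ has fewer than $\Delta$ edges in the dyadic interval containing $e$. Choose such an end and call it the \emph{sparse end}. At most $\Delta n$ edges have $j(e)=0$, so some value $j\ge1$ is taken by at least $(m-\Delta n)/L$ edges. Split the vertices randomly into left and right. For some outcome, at least a quarter of these edges have their sparse end on the right and their other end on the left. They form a host $\Gamma$ with slots of level $j$.

If a left vertex meets a slot in $\Gamma$, then it has at least $\Delta$ edges of $G$ in the parent of this slot. There are at most $2m/\Delta$ pairs of a vertex and an interval of level $j-1$ with this property, so $u(\Gamma)\le4m/\Delta$. Lemma~\ref{host} now gives
$$\frac{m-\Delta n}{4L}\le\frac{4am}\Delta+bn\le\frac m{8L}+bn.$$
Hence $m\le(2\Delta+8Lb)n=O(n\log^{2k-1}n)$.

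For the second statement, suppose that some left vertex $w$ is adjacent to all right vertices of degree at least 2. As there is no 4-cycle, every other left vertex has at most one neighbor of degree at least 2. From any set of two or more consecutive left vertices we can then cut off an end different from $w$. So the forest is separable.

A forest with at most three left vertices has at most two right vertices of degree at least 2, and if there are two, they have a common neighbor. So $w$ exists. In a tree of diameter at most five, a central vertex or one of its neighbors is a left vertex within distance three of all vertices. It can serve as $w$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{summary}]
Everything follows from Theorems~\ref{upper}--\ref{polylog} and $\sqrt{2\log\varphi}>1.178$, except for $\gamma_4\ge1$. For this we use the theorem of Pettie and Tardos \cite{PeT} that there are $n\times n$ 0-1 matrices with at least $n2^{\sqrt{\log n}-O(\log\log n)}$ 1-entries in which no submatrix has 1-entries in all the marked positions of
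$$\begin{pmatrix}\bullet&&\bullet&\\\bullet&&&\bullet\\&\bullet&&\bullet\end{pmatrix}.$$
We pass to edge-ordered graphs, as was done with the matrices of \cite{PeT} in \cite{JJMT}. View a matrix as a bipartite graph on its rows and columns, and order the edges column by column, from top to bottom within a column. The displayed pattern becomes the path $P_7^{412563}$, whose four left vertices are its columns.

The columns of the large matrix are close, while the rows of the pattern are not. So a copy of the path maps rows to rows and columns to columns. The edge-order forces the order of the four columns, and the edges in the first and last columns force the order of the three rows. A copy would thus give a forbidden submatrix. Hence $\glo(P_7^{412563})\ge1$. This path has four left vertices and diameter six, so it also shows that the two limits in Theorem~\ref{polylog} are best possible.
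\end{proof}

\section{Concluding remarks}\label{sconcl}

We have determined the order of magnitude of $\gamma_k$, but not its asymptotic value. The limit points of $\gamma_k^2/k$ lie between $2\log\varphi=1.388\dots$ and $2$. By Theorem~\ref{lower}, no better construction avoiding $T_k$ can raise the lower end, so any such improvement needs different forests. We also do not know whether $\glo(H)=\gup(H)$ holds for every $H$.

Theorem~\ref{polylog} and the path $P_7^{412563}$ show exactly which bounds on the number of left vertices, or on the diameter of a tree, guarantee an extremal function $n\log^{O(1)}n$. Characterizing all forests with such an extremal function remains open. It would also be interesting to know whether some forest has $\gup(H)=0$ although its extremal function is not $n\log^{O(1)}n$.

\end{document}
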